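\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\grd}{g_{\mathrm{rd}}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}

\begin{document}
\title[Ricci flow of homogeneous metrics on spheres]{An elementary approach to the Ricci flow of homogeneous metrics on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Sbiti's two theorems on the Ricci flow of $\Sp(n+1)$-invariant metrics on $S^{4n+3}$. The classification of ancient solutions follows by integrating two linear differential inequalities. The forward behaviour follows from a logistic inequality and the roots of a cubic. Beyond the formula for the Ricci tensor, only basic facts about ODEs are used.
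\end{abstract}
\maketitle

On a compact homogeneous space, the Ricci flow
$$\frac{\partial}{\partial t}g_t=-2\Ric(g_t)$$
is a system of ODEs, which can be solved in both directions of time. One may therefore ask where a given invariant metric flows to, and whether its flow is \emph{ancient}, that is, defined for all $t\le 0$.

For left-invariant metrics on $S^3$ these questions were answered by Isenberg and Jackson \cite{IJ} and by Cao and Saloff-Coste \cite{CS}. The two-parameter families obtained by rescaling the fibers of a Hopf fibration were treated by Bakas, Kong and Ni \cite{BKN} and by Buzano \cite{Bu}. The remaining homogeneous metrics on spheres come from the fibration
$$S^3\to S^{4n+3}\to\mathbb{HP}^n,\qquad n\ge 1.$$
They form the family $g_{x,y,z,s}$, where $x,y,z$ are the eigenvalues of a left-invariant metric on the fiber and $s$ is the scale of the base. Up to scaling, this family contains two Einstein metrics \cite{Zi}: the round metric $\grd$, with $x=y=z=s$, and Jensen's metric $g_{E_2}$, with $x=y=z=s/(2n+3)$ \cite{Je}. Let $\M_1$ be the three-dimensional space of metrics $g_{x,y,z,s}$ of unit volume, and let $S$ denote scalar curvature. The purpose of this note is to give simpler proofs of the following two theorems of Sbiti \cite{Sb}.

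\begin{main}\label{A}
For the normalized Ricci flow $\tg$ on $\M_1$, the stable manifold of $g_{E_2}$ has dimension two. Its complement has exactly two connected components, and both are invariant. Solutions in one component exist for all positive time and converge to $\grd$. Solutions in the other become singular in finite time, the fiber eigenvalues of $\tg$ tend to $0$, and $S(\tg)\tg$ converges in the pointed $C^\infty$ topology to the product of a round $S^3$ and flat $\RR^{4n}$. Along every solution with $x\le y\le z$, the ratios $x/z$ and $y/z$ are non-decreasing and tend to $1$.
\end{main}

\begin{main}\label{B}
Let $x\le y\le z$. The Ricci flow starting at $g_{x,y,z,s}$ is ancient if and only if $x\le y=z\le s$. The same holds for the normalized Ricci flow.
\end{main}

The proofs in \cite{Sb} draw on the general theory of homogeneous Ricci flows. They use the Palais--Smale theorem of B\"ohm, Wang and Ziller \cite{BWZ}, B\"ohm's results on Type I singularities \cite{Bo}, and Lafuente's theorem on the blow-up of scalar curvature \cite{La}. The equality $y=z$ is obtained from the gap theorem \cite{BLS} and Pediconi's description of diverging sequences of metrics \cite{Pe}. These give $y/z\to1$ as $t\to-\infty$, and monotonicity of $y/z$ does the rest. Krishnan, Pediconi and Sbiti \cite{KPS} later extended this strategy to a large class of homogeneous spaces, again starting from the asymptotics of \cite{Pe}. See \cite{KP} for blow-down limits of general ancient homogeneous flows on compact manifolds.

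None of this theory is needed here. The factorizations behind our equations (\ref{yz}) and (\ref{ys}) already appear in \cite[Sections 3 and 4]{Sb}, where they determine the \emph{sign} of the derivatives of $y/z$ and $y/s$. We use their \emph{size}. If $m$ is the smallest eigenvalue of the metric, then
$$\Big(1-\frac yz\Big)'\le-\frac8m\Big(1-\frac yz\Big),$$
while $\int dt/m$ diverges in the past as soon as either flow is ancient. Since $1-y/z<1$, this forces $y=z$, with no analysis of the limit $t\to-\infty$. A second inequality of the same kind gives $y\le s$. The principle that a pinching quantity which improves at a definite rate must vanish on an ancient solution is well known; see for example Brendle, Huisken and Sinestrari \cite{BHS}. For Theorem \ref{A} we work with ratios of eigenvalues, as is done in \cite{BKN}, and choose time so that the singular limit $S^3\times\RR^{4n}$ becomes an ordinary attracting fixed point.

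Section 1 sets up the equations, and Section 2 contains two facts from calculus. Theorem \ref{A} is proved in Section 3. Theorem \ref{B} is proved in Section 4, independently of Section 3. There we also recover the backward limits of the ancient solutions.

\section{Preliminaries}

\subsection{The metrics}
View $S^{4n+3}$ as the set of unit column vectors $P\in\HH^{n+1}$, with $\Sp(n+1)$ acting on the left. The $1$-form $\omega=P^*dP=\omega_1i+\omega_2j+\omega_3k$ is invariant, and we set
\begin{equation}\label{metric}
g_{x,y,z,s}=x\,\omega_1^2+y\,\omega_2^2+z\,\omega_3^2+s\,\big(|dP|^2-|\omega|^2\big).
\end{equation}
We quote the following from \cite{Zi}; see also \cite[Section 4]{DGZ}. Every $\Sp(n+1)$-invariant metric is isometric to one of the form (\ref{metric}), and permuting $x,y,z$ gives an isometric metric. The Ricci endomorphism is diagonal with respect to the same splitting as (\ref{metric}), with eigenvalues
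\begin{equation}\label{ric}
r_i=2\,\frac{x^2-(y-z)^2}{xyz}+\frac{4nx}{s^2},\qquad
r_h=\frac{4(n+2)}{s}-\frac{2(x+y+z)}{s^2}.
\end{equation}
Here $r_h$ is the horizontal eigenvalue, and $r_j$, $r_k$ are obtained from $r_i$ by exchanging $x$ with $y$, respectively with $z$.

\subsection{The two flows}
The Ricci flow is thus the system
$$x'=-2xr_i,\qquad y'=-2yr_j,\qquad z'=-2zr_k,\qquad s'=-2sr_h,$$
whose maximal interval of existence we denote by $(\Tmin,\Tmax)\ni0$. From now on $x,y,z,s$ always refer to this unnormalized flow. We measure volume relative to the unit sphere and put
$$\rho=(xyzs^{4n})^{\frac1{4n+3}},$$
so that $\M_1=\{\rho=1\}$. Since $\rho'=-2S\rho/(4n+3)$, the substitution
\begin{equation}\label{normalized}
\tg=g/\rho,\qquad d\tilde t=dt/\rho
\end{equation}
gives the normalized flow $d\tg/d\tilde t=-2\Ric(\tg)+2S(\tg)\tg/(4n+3)$ on $\M_1$. It can be inverted by solving the linear equation $d\rho/d\tilde t=-2S(\tg)\rho/(4n+3)$, so maximal solutions correspond to maximal solutions. In particular, the normalized flow is ancient if and only if $\int_{\Tmin}^0dt/\rho=\infty$. Normalizing to a different volume only rescales the metric and time by a constant.

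\begin{lem}\label{ratio}
Along the Ricci flow,
\begin{equation}\label{yz}
\Big(1-\frac yz\Big)'=-8\Big(\frac{y+z-x}{xz}+\frac{ny}{s^2}\Big)\Big(1-\frac yz\Big),
\end{equation}
and the same holds after any permutation of $x,y,z$. Hence every equality or strict inequality between two of $x,y,z$ persists on all of $(\Tmin,\Tmax)$.
\end{lem}
\begin{proof}
We have $(y/z)'=2(y/z)(r_k-r_j)$, and (\ref{ric}) gives
$$r_k-r_j=4(z-y)\Big(\frac{y+z-x}{xyz}+\frac n{s^2}\Big).$$
The last claim holds because a solution of a linear equation $f'=a(t)f$ has constant sign.
\end{proof}

\section{General Results}

The first lemma below is used for the backward flow, and the second for the forward flow.

\begin{lem}\label{decay}
Let $-\infty\le T<0$. Suppose that $0<f<1$ and $f'\le-\lambda f$ on $(T,0]$, where $\lambda\ge0$ is continuous. Then $\int_T^0\lambda\,dt\le-\log f(0)<\infty$.
\end{lem}
\begin{proof}
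For $T<t<0$ we have $\int_t^0\lambda\le\log f(t)-\log f(0)\le-\log f(0)$.
\end{proof}

\begin{lem}\label{root}
Let $F$ be a non-zero polynomial, and let $c(\theta)$ be a bounded $C^1$ function on $[0,\infty)$ with $\dot c-F(c)\to0$ as $\theta\to\infty$. Then $c$ converges to a root of $F$.
\end{lem}
\begin{proof}
Otherwise, suppose first that $c$ does not converge, and choose $\gamma$ with $\liminf c<\gamma<\limsup c$ and $F(\gamma)\neq0$. For large $\theta$, the derivative $\dot c$ has the sign of $F(\gamma)$ whenever $c=\gamma$. So $c$ eventually stays on one side of $\gamma$, a contradiction. Hence $c$ has a limit $\kappa$. Then $\dot c\to F(\kappa)$, and $F(\kappa)=0$ since $c$ is bounded.
\end{proof}

We also use the standard local theory of a zero $e$ of a smooth vector field whose linearization at $e$ has real non-zero eigenvalues \cite[Chapter 2]{Pk}. If all of them are negative, every trajectory starting in a small ball around $e$ converges to $e$. If exactly $k$ are negative, the points whose trajectories converge to $e$ form an injectively immersed smooth $k$-manifold, the stable manifold of $e$.

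\section{The Forward Flow on Spheres}

The scale-invariant functions
$$p=\frac xz,\qquad q=\frac yz,\qquad c=\frac zs$$
are global coordinates identifying $\M_1$ with $(0,\infty)^3$. Define a new time by $d\theta=dt/z$, and denote $d/d\theta$ by a dot. Lemma \ref{ratio} and the identity $c'=-2c(r_k-r_h)$ give
\begin{equation}\label{X}
\begin{aligned}
\dot p&=8(1-p)\Big(\frac{1+p-q}{q}+npc^2\Big),\\
\dot q&=8(1-q)\Big(\frac{1+q-p}{p}+nqc^2\Big),\\
\dot c&=-4c\Big(\frac{1-(p-q)^2}{pq}-(2n+4)c+(2n+1+p+q)c^2\Big).
\end{aligned}
\end{equation}
By (\ref{normalized}),
\begin{equation}\label{time}
\frac{d\tilde t}{d\theta}=\frac z\rho=\Big(\frac{c^{4n}}{pq}\Big)^{\frac1{4n+3}}.
\end{equation}
So on $\M_1$ the vector field (\ref{X}) is that of the normalized flow multiplied by a positive function, and the two have the same maximal trajectories. The advantage of (\ref{X}) is that it is smooth on the larger domain $(0,\infty)^2\times\RR$, in which the plane $c=0$ is invariant. On the line $p=q=1$ it reduces to
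$$\dot c=F(c):=-4c(1-c)\big(1-(2n+3)c\big).$$
This yields three fixed points $e_\kappa=(1,1,\kappa)$, where $\kappa\in\{0,\kappa_*,1\}$ and $\kappa_*=1/(2n+3)$. The point $e_1$ is $\grd$, the point $e_{\kappa_*}$ is $g_{E_2}$, and $e_0$ lies on the boundary of $\M_1$.

\begin{lem}\label{three}
Every trajectory of (\ref{X}) in $\M_1$ exists for all $\theta\ge0$ and converges to $e_0$, $e_{\kappa_*}$ or $e_1$. If $x\le y\le z$, then $p$ and $q$ are non-decreasing.
\end{lem}
\begin{proof}
Suppose first that $x\le y\le z$, so that $p\le q\le1$ for all time. Then (\ref{X}) shows that
$$\dot p\ge8p(1-p),\qquad \dot q\ge0,\qquad\text{and}\qquad \dot c<0\ \text{ whenever }c\ge2.$$
The trajectory therefore stays in the compact set where $p(0)\le p\le q\le1$ and $0\le c\le\max\{c(0),2\}$, and so exists for all $\theta\ge0$. The first inequality gives $p\to1$, and hence $q\to1$. Thus $\dot c-F(c)\to0$, and Lemma \ref{root} shows that $c$ converges to $0$, $\kappa_*$ or $1$.

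The conclusion that $x/z\to1$, $y/z\to1$ and $z/s\to\kappa$ as $t\to\Tmax$ is unaffected by permuting $x,y,z$. So every trajectory converges to some $e_\kappa$, and in particular exists for all $\theta\ge0$.
\end{proof}

The next lemma identifies the geometry at $e_0$.

\begin{lem}\label{blowup}
As $(p,q,c)\to e_0$, the metrics $g/z=g_{p,q,1,1/c}$ converge in the pointed $C^\infty$ topology to the product of the unit sphere $S^3$ and flat $\RR^{4n}$.
\end{lem}
\begin{proof}
For a unit quaternion $u$ and $v\in\HH^n$, put $\ell=\sqrt{1+c|v|^2}$ and
$$\Phi_c(u,v)=\ell^{-1}\big(u,\sqrt c\,vu\big)\in S^{4n+3}.$$
This is a diffeomorphism from $S^3\times\HH^n$ onto the open set where the first coordinate is non-zero, and $\Phi_c(1,0)=(1,0,\dots,0)$. Differentiating gives
\begin{align*}
\Phi_c^*\omega&=\bar u\,du+c\,\ell^{-2}\,\bar u\operatorname{Im}(v^*dv)\,u,\\
c^{-1}\Phi_c^*\big(|dP|^2-|\omega|^2\big)&=\ell^{-2}|dv|^2-c\,\ell^{-4}|v^*dv|^2.
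\end{align*}
By (\ref{metric}), $\Phi_c^*g_{p,q,1,1/c}\to|du|^2+|dv|^2$ smoothly on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $B_\kappa\subset\M_1$ be the set of points whose trajectories converge to $e_\kappa$. These sets are invariant, and by Lemma \ref{three} they partition $\M_1$. That lemma also gives the statement about $x/z$ and $y/z$.

Because of the factors $1-p$ and $1-q$ in (\ref{X}), the linearization at $e_\kappa$ is triangular, with eigenvalues $-8(1+n\kappa^2)$, twice, and $F'(\kappa)$. We have
$$F'(0)=-4,\qquad F'(\kappa_*)=4(1-\kappa_*)>0,\qquad F'(1)=-8(n+1).$$
Hence $B_{\kappa_*}$, the stable manifold of $g_{E_2}$, has dimension two. For $\kappa\in\{0,1\}$, choose an open ball $D$ around $e_\kappa$ all of whose points are attracted to $e_\kappa$. Then $B_\kappa$ consists of the points whose trajectories enter the non-empty, open, convex set $D\cap\{c>0\}\subset B_\kappa$. So $B_\kappa$ is non-empty, open and path-connected. It follows that $B_0$ and $B_1$ are the two components of $\M_1\setminus B_{\kappa_*}$.

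It remains to return to the time $\tilde t$. On $B_1$ and $B_{\kappa_*}$, the right side of (\ref{time}) has a positive limit. So $\tilde t\to\infty$, and $\tg$ converges to $\grd$ or $g_{E_2}$ respectively. On $B_0$ we have $\dot c/c\to-4$, so $c$ and $z/\rho$ decay exponentially in $\theta$. Thus $\tilde t$ has a finite limit, and the fiber eigenvalues $pz/\rho$, $qz/\rho$, $z/\rho$ of $\tg$ tend to $0$. Finally, $S(\tg)\tg=S(g/z)\,g/z$. By Lemma \ref{blowup}, $S(g/z)\to6$, and $S(\tg)\tg$ converges to the product of a round $S^3$ of radius $\sqrt6$ and flat $\RR^{4n}$.
\end{proof}

\section{Ancient Solutions}

Assume that $x\le y\le z$, and let $m=\min\{x,s\}$ be the smallest eigenvalue of $g_t$. Theorem \ref{B} is contained in the following statement.

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The Ricci flow is ancient.
\item[(b)] The normalized Ricci flow is ancient.
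\item[(c)] $\int_{\Tmin}^0dt/m=\infty$.
\item[(d)] $y=z\le s$ at $t=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{ric}) we have $s'\ge-8(n+2)$, so $s(t)\le s(0)+8(n+2)|t|$ for $t\le0$. Therefore
\begin{equation}\label{clock}
\Tmin=-\infty\quad\Longrightarrow\quad\int_{\Tmin}^0\frac{dt}s=\infty.
\end{equation}
Since $m\le s$ and $m\le\rho$, each of (a) and (b) implies (c).

For the other implications we need the equations in the case $y=z$. They are
\begin{equation}\label{U1}
-x'=\frac{4x^2}{y^2}+\frac{8nx^2}{s^2},\quad
-y'=8-\frac{4x}y+\frac{8ny^2}{s^2},\quad
-s'=8(n+2)-\frac{4(x+2y)}s.
\end{equation}
Substituting them into $(1-s/y)'=(sy'-ys')/y^2$ and factoring, we obtain
\begin{equation}\label{ys}
\Big(1-\frac sy\Big)'=-\frac4s\Big(2n+2-\frac{2s}y+\frac{x(y+s)}{y^2}\Big)\Big(1-\frac sy\Big).
\end{equation}
In particular, if $y=z$ then the sign of $y-s$ is constant.

Assume (c). Since $x\le y$, the coefficient in (\ref{yz}) satisfies
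$$\frac{y+z-x}{xz}+\frac{ny}{s^2}\ \ge\ \frac1x+\frac{nx}{s^2}\ \ge\ \frac1m.$$
For the last step, use the first summand if $x\le s$ and the second if $x\ge s$. If $y<z$, then Lemma \ref{decay} applies to $f=1-y/z$ with $\lambda=8/m$, and contradicts (c). Hence $y=z$.

If $s<y$, then by (\ref{ys}) Lemma \ref{decay} applies to $f=1-s/y$ with $\lambda=8n/s$. So $1/s$ is integrable on $(\Tmin,0]$, and $\Tmin$ is finite by (\ref{clock}). Moreover $x'<0$ by (\ref{U1}), so $1/m\le1/x(0)+1/s$ for $t\le0$. This again contradicts (c), and (d) follows.

Assume (d). Then $x\le y=z\le s$ for all time, and each of the three quantities in (\ref{U1}) lies between $0$ and $8(n+2)$. As $t$ decreases, the eigenvalues thus increase at a bounded rate, and cannot leave every compact subset of $(0,\infty)$ in finite time. This proves (a). Since now $\rho\le s$, (\ref{clock}) gives $\int_{-\infty}^0dt/\rho=\infty$, which is (b).
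\end{proof}

The proof is quantitative. If $y(0)<z(0)$, it shows that the normalized flow on $\M_1$ can be run backwards for a time of at most $-\frac18\log\big(1-y(0)/z(0)\big)$.

We end by deriving from (\ref{X}) the backward limits found in \cite{BKN,Sb}. When $y=z$, the metric (\ref{metric}) induces a metric on the base $\CP^{2n+1}$ of the Hopf fibration given by right multiplication with unit complex numbers. This is a multiple of the Fubini--Study metric if $y/s=1$, and of Ziller's second Einstein metric if $y/s=1/(n+1)$ \cite{Zi}.

\begin{prop}
Let $x\le y=z\le s$, and let $t\to-\infty$.
\begin{enumerate}
\item If $x=y<s$, then $\tg$ converges to $g_{E_2}$.
\item If $x<y$, then $g_t/y$ collapses in the Gromov--Hausdorff topology to $\CP^{2n+1}$. The limit is the Fubini--Study metric if $y=s$, and Ziller's second Einstein metric if $y<s$.
\end{enumerate}
\end{prop}
\begin{proof}
For $q=1$, the system (\ref{X}) becomes
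$$\dot p=8p(1-p)(1+nc^2),\qquad \dot c=4(2n+2+p)\,c(1-c)\big(c-\gamma(p)\big),$$
where $\gamma(p)=(2-p)/(2n+2+p)$. The square $[0,1]^2$ is invariant, so the trajectory exists for all $\theta\le0$. As $\theta\to-\infty$, $p$ tends to $p_\infty=1$ if $x=y$, and to $p_\infty=0$ if $x<y$. If $y=s$ then $c\equiv1$. If $y<s$, then Lemma \ref{root} with time reversed shows that $c$ tends to $0$, $1$ or $\gamma(p_\infty)$. The first two limits are impossible: since $\frac1{2n+3}\le\gamma\le\frac1{n+1}$, the backward flow moves $c$ away from $0$ and $1$ when it is close to them. So $c\to\gamma(1)=\frac1{2n+3}$ in case (1), and $c\to\gamma(0)=\frac1{n+1}$ in case (2) with $y<s$. In case (2), the Hopf map is a Riemannian submersion for $g_t/y=g_{p,1,1,1/c}$, and its fibers have length $2\pi\sqrt p\to0$. The claims follow.
\end{proof}

\end{document}
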